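# BPS chiral vortices in arbitrary dielectric media: existence, uniqueness and exact tails

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the self-dual Maxwell-Chern-Simons-Higgs equations with an arbitrary dielectric function $G(x)\ge1$, which may be discontinuous or infinite. We attach a capacity $\mathcal C$ to the medium and prove that any $n$ points of the plane are the zeros of a BPS vortex whenever $4\pi n<\mathcal C$. All winding numbers occur exactly when $\int 1/G$ diverges. In rotationally symmetric media the bound $4\pi n<\mathcal C$ is also necessary for the centered vortex, and this vortex is unique, even among nonsymmetric configurations. We then treat the two media solved numerically by Andrade, Casana and da Hora. We confirm the exponential tail in the first. In the second, the Higgs field approaches its vacuum as $r^{-2\sqrt2\,evr_0}$, more slowly than was reported.

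## I. INTRODUCTION

Planar gauge theories with a Higgs field admit vortices which, for special potentials, solve first-order Bogomol'nyi-Prasad-Sommerfield (BPS) equations. In the Maxwell-Higgs model there is exactly one such solution for each finite set of zeros [1]. Charged BPS vortices occur in the Chern-Simons-Higgs [2] and Maxwell-Chern-Simons-Higgs (MCSH) [3] models. For the homogeneous MCSH model, existence on the plane was proved by Chae and Kim [4], and the radial symmetry of one-vortex solutions was studied by Han [5]. On compact surfaces the vortex number is limited by the Bradlow bound [6], and existence also requires a small enough Chern-Simons coupling [7, 8].

Much less is known in inhomogeneous media. Existence theorems are available for magnetic impurities [9, 10], which leave the Maxwell term unchanged. A dielectric function driven by a neutral field was used in Ref. [11] to give vortices an internal structure. Andrade, Casana and da Hora extended this construction to the MCSH model [12] and interpreted it as a chiral medium [13]. They computed the symmetric $n=1$ solution numerically in two media and obtained its tails by linearization. To our knowledge, no existence or uniqueness theorem covers a Chern-Simons term together with a nonconstant dielectric function $G$. The variational structure of the homogeneous problem is not available, since eliminating the electric potential now gives a nonsymmetric fourth-order operator. Moreover, $G$ is unbounded in both media of Ref. [13].

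Here we prove existence for general media and arbitrary vortex positions. For centered vortices in symmetric media we obtain uniqueness and the exact existence threshold. The proofs rest on an $L^2$ bound and a sum rule for the electric potential, both independent of the medium. Section II contains the general theory. Section III applies it to particular media and corrects the power-law tail of Refs. [12, 13]. Section IV summarizes the results and the questions left open.

## II. THE MAXWELL-HIGGS ELECTRODYNAMICS IN AN ARBITRARY CHIRAL MEDIUM

Apart from terms which contain only the neutral field $\chi$, the model of Ref. [13] is

$$
\mathcal L=-\frac G4F_{\nu\rho}F^{\nu\rho}-\frac\kappa4\epsilon^{\nu\rho\sigma}A_\nu F_{\rho\sigma}+|D_\nu\phi|^2+\frac G2\partial_\nu\Psi\partial^\nu\Psi-e^2\Psi^2|\phi|^2-\frac{[e(v^2-|\phi|^2)-\kappa\Psi]^2}{2G}. \tag{1}
$$

The BPS equation for $\chi$ decouples, so $G$ enters the remaining equations as a prescribed function of position. For winding number $n\ge1$, these are $\Psi=A_0$ and

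$$
D_+\phi=0,\qquad GB=e(v^2-|\phi|^2)-\kappa A_0,\qquad \partial_j(G\partial_jA_0)+\kappa B=2e^2|\phi|^2A_0 . \tag{2}
$$

We take $\kappa\ne0$, measure lengths in units of $1/(\sqrt2\,ev)$, and define

$$
\begin{gathered}
u=\ln\frac{|\phi|^2}{v^2},\qquad N=\frac{\kappa A_0}{ev^2},\qquad k=\frac{\kappa^2}{2e^2v^2},\qquad \mu=\frac1G,\\
s=1-e^u,\qquad w=s-N,\qquad b=\mu w .
\end{gathered}\tag{3}
$$

Let $p_1,\dots,p_n$ be the zeros of $\phi$, repeated according to multiplicity. The standard reduction [1, 4] turns (2) into

$$
-\Delta u=b-4\pi\sum_j\delta_{p_j}, \tag{4}
$$

$$
-\nabla\cdot(G\nabla N)+e^uN=kb . \tag{5}
$$

The magnetic field is $B=ev^2b$, the flux is $\Phi=\frac1{2e}\int b$, and the charge is $Q=\frac{ev^2}{\kappa}\int e^uN$. Integrals without a stated domain are over $\mathbb R^2$. The energy of the vortex sector is $v^2\mathcal E/2$, where

$$
\mathcal E=\int\left(e^u|\nabla u|^2+\mu w^2\right)+\frac1k\int\left(G|\nabla N|^2+e^uN^2\right). \tag{6}
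$$

We assume only that $\mu$ is measurable, with $0\le\mu\le1$ and $\int\mu>0$. Any $G$ bounded below by a positive constant reduces to this case by rescaling $x$ and $k$. Put

$$
\langle\varphi,\psi\rangle=\int G\,\nabla\varphi\cdot\nabla\psi,\qquad \mathcal H=\{\psi\in H^1(\mathbb R^2):\langle\psi,\psi\rangle<\infty\},
$$

with the convention $\infty\cdot0=0$. Thus $\nabla\psi=0$ almost everywhere on $\{\mu=0\}$, where the medium acts as a perfect conductor. The space $\mathcal H$ is a Hilbert space with squared norm $\langle\psi,\psi\rangle+\|\psi\|_2^2$, and it is closed under the truncations used below. The finite-energy form of the Gauss law (5) is

$$
\langle N,\psi\rangle+\int e^uN\psi=k\int b\,\psi\qquad\text{for all }\psi\in\mathcal H . \tag{7}
$$

Write $u_0=\sum_j\ln|x-p_j|^2$ and $h=u-u_0$. A *vortex* is a solution of (4) and (7) such that $h\in C^1$, $u$ is bounded outside a compact set, $N\in\mathcal H$, and $\mu s^2\in L^1$. The last two conditions follow from $\mathcal E<\infty$ and the first two.

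We define the *capacity* of the medium by

$$
\mathcal C=\inf_{\psi\in\mathcal H}J(\psi),\qquad J(\psi)=\int\mu(1-\psi)^2+\frac1k\langle\psi,\psi\rangle . \tag{8}
$$

Taking $\psi=0$ gives $\mathcal C\le\int\mu$. Since $\mu\le2\mu(1-\psi)^2+2\psi^2$, the capacity is infinite exactly when $\int\mu=\infty$.

**Theorem 1.**

(a) If $4\pi n<\mathcal C$, any points $p_1,\dots,p_n$ are the zeros of a vortex.

(b) Every vortex satisfies $u\le0$, $0\le N\le1$, and $\int b=\mathcal E=4\pi n<\int\mu$. Thus its flux is $2\pi n/e$ and its energy is $2\pi v^2n$. At infinity $N\to0$ and $u$ has a finite limit, which is $0$ if $\int\mu=\infty$.

Consequently, the medium carries vortices of every winding number if and only if $\int 1/G=\infty$.

### A. The BPS bound and a priori estimates

We write $t_\pm=\max(\pm t,0)$ and $\Omega_R=\{|x|<R\}$. The cutoff $\eta$ equals $1$ in $\Omega_R$, vanishes outside $\Omega_{R^2}$, and is linear in $\ln r$ in between. Hence $\|\nabla\eta\|_2\to0$ as $R\to\infty$. We use standard elliptic estimates and maximum principles [14], and the Sobolev inequality

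$$
\|f\|_2\le\frac1{2\sqrt\pi}\|\nabla f\|_1\qquad(f\in L^2). \tag{9}
$$

**Lemma 1.** Every vortex has $u\le0$.

*Proof.* Test (4) with $\eta^2s_-$. The Cauchy-Schwarz inequality shows that the term containing $\nabla\eta$ disappears as $R\to\infty$, leaving $\int_{u>0}e^u|\nabla u|^2=\int bs_-$. Testing (7) with $N_-$ and adding, we get

$$
\int_{u>0}e^u|\nabla u|^2+\frac1k\Big(\langle N_-,N_-\rangle+\int e^uN_-^2\Big)=\int\mu(s-N)(s_--N_-)\le0 .
$$

So $u_+$ is constant. It vanishes near $p_1$, and therefore everywhere. ∎

Call $u$ *admissible* if $u\le0$, $h$ is locally Lipschitz, $u$ is bounded outside a compact set, and $\mu s^2\in L^1$.

**Lemma 2.** For admissible $u$, Eq. (7) has a unique solution $N=\mathcal N[u]\in\mathcal H$, and $0\le N\le1$. If $u_1\ge u_2$, then $\mathcal N[u_1]\le\mathcal N[u_2]$.

*Proof.* Equation (7) reads $\langle N,\psi\rangle+\int(e^u+k\mu)N\psi=k\int\mu s\psi$. The left side is coercive on $\mathcal H$, because $G\ge1$ and $e^u$ has a positive lower bound outside a disc. Since $\mu s\in L^2$, the Lax-Milgram theorem applies. Testing with $N_-$ and $(N-1)_+$ gives the bounds. The difference $Z=N_2-N_1$ satisfies

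$$
\langle Z,\psi\rangle+\int(e^{u_2}+k\mu)Z\psi=\int(e^{u_1}-e^{u_2})(N_1+k\mu)\psi , \tag{10}
$$

and the choice $\psi=Z_-$ gives $Z\ge0$. ∎

For singular $G$, smooth cutoff functions need not belong to $\mathcal H$. The next lemma avoids them by means of Stampacchia's truncation method.

**Lemma 3.** Suppose that $0\le N\in\mathcal H$ and that $\langle N,\psi\rangle\le k\int\psi$ for all compactly supported $0\le\psi\in\mathcal H$. Then $\operatorname{ess\,sup}_{|x|>R}N\to0$ as $R\to\infty$.

*Proof.* Fix $\epsilon>0$. The $H^1$ norm of $N$ on the disc of radius $2\epsilon$ about $x$ tends to zero as $|x|\to\infty$. By Fubini's theorem and the one-dimensional Sobolev inequality, for large $|x|$ there is a disc $S$ about $x$, of radius between $\epsilon$ and $2\epsilon$, with $N\le\epsilon$ on $\partial S$.

For $t\ge\epsilon$, the function $f_t=(N-t)_+\mathbf 1_S$ then belongs to $\mathcal H$. Put $y(t)=\int f_t$, so that $|y'|$ is the area of $\{f_t>0\}$. The hypothesis gives $\|\nabla f_t\|_2^2\le ky$. By (9) and Hölder's inequality,

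$$
y\le\frac{|y'|}{2\sqrt\pi}\,\|\nabla f_t\|_2\le|y'|\sqrt{\frac{ky}{4\pi}} .
$$

Hence $(\sqrt y)'\le-\sqrt{\pi/k}$ as long as $y>0$, and $\sqrt{y(\epsilon)}\le\sqrt{k/4\pi}\,|S|$. It follows that $N\le\epsilon+2k\epsilon^2$ in $S$. ∎

A *supersolution* is an admissible $u$ such that $-\Delta h\ge b$ in distributions, with $N=\mathcal N[u]$. Equivalently,

$$
\int\nabla u\cdot\nabla\psi+4\pi\sum_j\psi(p_j)\ge\int b\,\psi \tag{11}
$$

for all compactly supported Lipschitz functions $\psi\ge0$. By Lemmas 1 and 2, a vortex is a supersolution for which equality holds.

**Lemma 4.** Every supersolution has $N,b\in L^1$ and satisfies

$$
\mathcal E\le4\pi n,\qquad \int b\le4\pi n,\qquad \int e^uN\le k\int b , \tag{12}
$$

$$
\|N\|_2\le6n\sqrt{\pi k},\qquad \|\sqrt\mu\,s\|_2\le\sqrt{4\pi n}+6n\sqrt{\pi k}. \tag{13}
$$

For a vortex, the first two inequalities in (12) are equalities.

*Proof.* The choice $\psi=\eta^2s$ in (11) gives

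$$
\int\eta^2\left(e^u|\nabla u|^2+bs\right)\le4\pi n+2\int\eta s\,\nabla\eta\cdot\nabla u .
$$

Here $bs\in L^1$, and $e^u$ has a positive lower bound on the support of $\nabla\eta$. The Cauchy-Schwarz inequality gives $\int e^u|\nabla u|^2<\infty$. Thus $\nabla u\in L^2$ near infinity, and all terms containing $\nabla\eta$ vanish as $R\to\infty$, here and below. Writing $bs=\mu w^2+bN$ and using (7) with $\psi=N$, we obtain $\mathcal E\le4\pi n$.

Next let $T(t)=\min(t/\epsilon,1)$, with $0<\epsilon<1$. Since $\nabla u\cdot\nabla T(s)\le0$, the choice $\psi=\eta T(s)$ gives $\int bT(s)\le4\pi n$. Also $b\,[T(s)-T(N)]\ge0$, because $b=\mu(s-N)$. Testing (7) with $T(N)$ therefore yields

$$
\int e^uN\,T(N)\le k\int b\,T(N)\le k\int b\,T(s)\le4\pi kn .
$$

Letting $\epsilon\to0$ shows that $e^uN\in L^1$, and so $N\in L^1$. Then $\int\mu sT(s)\le4\pi n+\int N$, which gives $\mu s\in L^1$ and $b\in L^1$. The same limit now gives $\int e^uN\le k\int_{N>0}b\le k\int b$, since $b\ge0$ where $N=0$. Finally, $\psi=\eta$ gives $\int b\le4\pi n$. The equalities for a vortex follow from equality in (11).

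To prove (13), we use the domain-wall estimate of Bogomol'nyi and Modica-Mortola type (cf. Refs. [15, 16]). Define

$$
F=Ns-\tfrac12N^2,\qquad\text{so that}\qquad \nabla F=w\nabla N-Ne^u\nabla u,\qquad |F|\le N . \tag{14}
$$

The arithmetic-geometric mean inequality gives

$$
|\nabla F|\le\frac{\sqrt k}{2}\Big(\mu w^2+\frac Gk|\nabla N|^2+e^u|\nabla u|^2+\frac1ke^uN^2\Big).
$$

Therefore $\|\nabla F\|_1\le2\pi n\sqrt k$, whatever the medium, and (9) gives $\|F\|_2\le n\sqrt{\pi k}$. Now $N/2\le N-N^2/2=F+e^uN$, while $\|e^uN\|_2^2\le k\mathcal E\le4\pi kn$. This proves the first bound in (13). The second follows from $s=w+N$. ∎

### B. Existence of the vortices

We prove Theorem 1 by monotone iteration on expanding discs, as Spruck and Yang did for the pure Chern-Simons model [17]. The estimate (13) takes the place of a subsolution or a coercive functional.

*Solutions on discs.* Let $\Omega_R$ contain all the $p_j$. Start from $u^{(0)}=0$, with $\mathcal N[0]=0$. Define $u^{(i+1)}$ to vanish on $|x|\ge R$ and to solve

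$$
(-\Delta+\mu)u^{(i+1)}=\mu\left(u^{(i)}+1-e^{u^{(i)}}-\mathcal N[u^{(i)}]\right)-4\pi\sum_j\delta_{p_j}\quad\text{in }\Omega_R .
$$

By Lemma 2, and because $t-e^t$ increases for $t\le0$, the right side is order preserving in $u^{(i)}$. As $u^{(1)}\le0$, the maximum principle shows that the sequence decreases. Consequently,

$$
-\Delta h^{(i+1)}=\mu\,(u^{(i)}-u^{(i+1)})+b^{(i)}\ge-1\quad\text{in }\Omega_R,
$$

and the $h^{(i)}$, $i\ge1$, are uniformly bounded there. By elliptic estimates they converge in $C^1(\overline\Omega_R)$. The functions $\mathcal N[u^{(i)}]$ increase and are bounded in $\mathcal H$. The limit $u_R$ thus solves (4) in $\Omega_R$ with $N_R=\mathcal N[u_R]$.

Outside the disc $b_R=-\mu N_R\le0$, and on its boundary the radial derivative of $u_R$ from inside is nonnegative. Hence $u_R$ is a supersolution on the whole plane.

The same induction shows that $u_R$ lies above every admissible function that solves (4) in $\Omega_R$ with its own potential $\mathcal N$. In particular, $u_R$ lies above every vortex with the given zeros, and $u_R$ decreases as $R$ grows.

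*The infinite-volume limit.* By Lemmas 2 and 4, $N_R$ increases to a function $N\in\mathcal H$ and converges to it weakly in $\mathcal H$. Since $|\Delta h_R|\le1$ in $\Omega_R$, Harnack's inequality leaves two possibilities: either $h_R\to-\infty$ locally uniformly, or $h_R$ converges in $C^1_{\rm loc}$.

In the first case $w_R\to1-N$. Fatou's lemma, weak lower semicontinuity and (12) then give $J(N)\le4\pi n$. This case is therefore excluded if $4\pi n<\mathcal C$. It is also excluded if some vortex with the given zeros exists.

In the second case, call the limit $u$. By (13) we have $\mu s^2\in L^1$, and Eqs. (4) and (7) pass to the limit. It remains to bound $u$ from below near infinity. By Lemma 3, there is a disc $\Omega_{R_0}$ containing the zeros outside which $N\le1/2$. Put

$$
c=\min\Big\{-\ln2,\ \min_{|x|=R_0}u\Big\}.
$$

On the part of the annulus $R_0<|x|<R$ where $u_R<c$, we have $s_R>1/2\ge N_R$, so $u_R$ is superharmonic there. By the minimum principle this set is empty. Hence $u\ge c$ outside $\Omega_{R_0}$, and $u$ is a vortex.

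This proves (a). It also shows that *whenever a vortex with given zeros exists, there is a maximal one*. If $\mu$ is radial and all $p_j=0$, every iterate is radial, and so is the maximal vortex.

*Behavior at infinity.* Let $(u,N)$ be any vortex. Lemmas 1–4 give all of (b) except the statements on the limit of $u$. In particular, $4\pi n<\int\mu$ because $b<\mu$ wherever $\mu>0$.

Let $\ell=\liminf_{|x|\to\infty}u$, and suppose that $\ell<c<\limsup_{|x|\to\infty}u$ for some $c$, necessarily negative. Near infinity $u$ and $\Delta u$ are bounded, hence so is $\nabla u$. There are thus a radius $\rho\in(0,1)$ and points $x_i\to\infty$ such that $u\ge c$ for $|x-x_i|\le\rho$.

Take $0<\delta<c-\ell$. Choose $R$ such that $u\ge\ell-\delta$ and $N\le1-e^c$ for $|x|\ge R$. Then $\min(u,c)$ is bounded and superharmonic in that region. The function

$$
H_i(x)=\ln\frac{|x|\,|x_i|}{2R\,|x-x_i|}\Big/\ln\frac{|x_i|^2}{R\rho}
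$$

is bounded and harmonic in $\{|x|>R,\ |x-x_i|>\rho\}$. For large $i$, it is at most $0$ on $|x|=R$ and at most $1$ on $|x-x_i|=\rho$. The minimum principle for bounded functions in a planar exterior domain gives

$$
\min(u,c)\ge\ell-\delta+(c-\ell+\delta)H_i .
$$

Let $|x|\to\infty$ and then $i\to\infty$, so that $H_i\to1/2$. We find $c-\ell\le\delta$, a contradiction. Hence $u\to\ell$. If $\int\mu=\infty$, the condition $\mu s^2\in L^1$ forces $\ell=0$. This completes the proof of Theorem 1. ∎

### C. Rotationally symmetric media

Now let $\mu=\mu(r)$. We call a vortex *centered* if all its zeros lie at the origin. No symmetry of the fields is assumed.

**Theorem 2.**

(a) A centered vortex of winding number $n$ exists if and only if $4\pi n<\mathcal C$.

(b) It is unique, and hence rotationally symmetric.

(c) If $\int\mu=\infty$, every vortex has $Q=\kappa\Phi$, and the centered one obeys

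$$
\int N(2-N)=4\pi k\,n(n+2). \tag{15}
$$

We first integrate the Gauss law. For a supersolution, let $\bar N(r)$ be the circular mean of $N$, and define the electric flux

$$
\Pi(r)=\frac1{2\pi}\int_{\Omega_r}(kb-e^uN).
$$

If $f$ is bounded with compact support in $(0,\infty)$, then $\psi(r)=\int_r^\infty\mu f\,dt$ belongs to $\mathcal H$. Inserting these functions in (7), and using $\nabla N=0$ on $\{\mu=0\}$, we get

$$
r\bar N'=-\mu\Pi,\qquad \bar N(r)=\int_r^\infty\mu\,\Pi\,\frac{dt}{t}. \tag{16}
$$

Conversely, a symmetric finite-energy solution of the first equation in (16) satisfies (7). Indeed, the boundary term $\Pi\bar\psi$ at infinity vanishes along a sequence, because $\Pi=O(r)$ and $\psi\in L^2$. The profiles sought in Ref. [13] are therefore vortices in our sense.

By (12), the limit $\Pi_\infty=\Pi(\infty)$ exists and is nonnegative. It has two further properties.

(i) *If $\int\mu=\infty$, then $\Pi_\infty=0$.* Otherwise (16) and Fubini's theorem give $\int N=\infty$, contrary to Lemma 4.

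(ii) *If $N_2\ge N_1$, then $\Pi_{2,\infty}\ge\Pi_{1,\infty}$.* Let $R_\mu\le\infty$ be the outer radius of the essential support of $\mu$. Beyond it $N=b=0$, so $\Pi(r)\to\Pi_\infty$ as $r\uparrow R_\mu$. If $\Pi_{2,\infty}<\Pi_{1,\infty}$, Eq. (16) gives $\bar N_2<\bar N_1$ for $r$ close to $R_\mu$, which is impossible.

The next lemma is a Pohozaev identity. Identities of this kind are a standard tool for the symmetric Chern-Simons equation, for which uniqueness was proved in Ref. [18]. The equality case of the first formula expresses the observation of Ref. [13] that the angular momentum does not depend on $G$. What we need is its extension to supersolutions and its combination with the Gauss law.

**Lemma 5.** A radial supersolution with all $p_j=0$ satisfies

$$
\int F\le2\pi kn^2,\qquad \int\Big(N-\frac{N^2}2\Big)+2\pi\Pi_\infty\le2\pi k\,n(n+2). \tag{17}
$$

For a vortex, both are equalities.

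*Proof.* Let $a=ru'/2$ be the usual gauge profile. Then $a(0^+)=n$ and

$$
da=-\tfrac12\,b\,r\,dr-d\nu ,
$$

where $\nu$ is a nonnegative measure that vanishes for a vortex. Since $b\in L^1$, the function $a$ has a limit at infinity, possibly $-\infty$. The limit is zero because $u$ is bounded there.

The function $q=\Pi+2ka$ satisfies $dq=-e^uN\,r\,dr-2k\,d\nu$. It decreases to $\Pi_\infty\ge0$, so $q\ge0$. Now put $P=2a\Pi+2ka^2$. The product rule, with $q$ taken at a jump to be the mean of its one-sided limits, gives

$$
dP=-\left(b\,\Pi+2ae^uN\right)r\,dr-2q\,d\nu=r^2F'\,dr-2q\,d\nu .
$$

The last step uses (14) and (16). We have $P(0^+)=2kn^2$ and $P(\infty)=0$. Since $N\in L^1$ and $|F|\le N$, also $r^2F\to0$ along a sequence $r\to\infty$. Integration by parts yields

$$
\int_0^\infty F\,r\,dr=kn^2-\int q\,d\nu ,
$$

which is the first formula. The second follows on adding $\int e^uN+2\pi\Pi_\infty=k\int b\le4\pi kn$. ∎

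*Proof of Theorem 2(b).* Let $(u,N)$ be a centered vortex, and let $(u^*,N^*)$ be the maximal one, which is radial. We claim that $\underline u(r)=\min_{|x|=r}u$ is a supersolution.

Let $u_i$ be the minimum of the $2^i$ copies of $u$ rotated by multiples of $2\pi/2^i$. It is admissible, and by Lemma 2 the function $\mathcal N[u_i]$ lies above the potential of each copy. Kato's inequality [19] for the minimum of finitely many functions then gives

$$
-\Delta(u_i-u_0)\ge\mu\left(1-e^{u_i}-\mathcal N[u_i]\right).
$$

Thus $u_i$ is a supersolution. As $u_i\downarrow\underline u$, the bound (13) shows that $\underline u$ is admissible. We may replace $\mathcal N[u_i]$ above by the larger function $\underline N=\mathcal N[\underline u]$ and let $i\to\infty$. This proves the claim.

Now $\underline u\le u\le u^*$, so $\underline N\ge N\ge N^*$ and, by (ii), $\underline\Pi_\infty\ge\Pi^*_\infty$. The second formula in (17) holds for $\underline N$, and it holds with equality for $N^*$. Since $t-t^2/2$ is strictly increasing on $[0,1]$, we conclude that $\underline N=N=N^*$.

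The bounded function $z=u^*-u$ then satisfies $\Delta z=\mu(e^{u^*}-e^u)\ge0$ on the plane. It is therefore constant, and the constant is zero because $\int\mu>0$. ∎

*Proof of Theorem 2(a).* Sufficiency is Theorem 1(a). For necessity we may assume $\int\mu<\infty$.

Truncating $\psi$ to $[0,1]$ does not increase $J$. For $0\le\psi\le1$, the argument following (14), applied to $\psi-\psi^2/2$, gives

$$
\|\psi\|_2\le\sqrt{k/4\pi}\;J(\psi). \tag{18}
$$

Hence the strictly convex functional $J$ has a unique minimizer $N_c\in\mathcal H$. It is radial, takes values in $[0,1]$, and satisfies $\langle N_c,\psi\rangle=k\int\mu(1-N_c)\psi$ for all $\psi\in\mathcal H$. This is (7) with $e^u$ replaced by $0$. The choice $\psi=N_c$ gives

$$
\mathcal C=\int\mu(1-N_c). \tag{19}
$$

As in (16), we have $rN_c'=-\mu\Pi_c$, where $\Pi_c(r)=k\int_0^r\mu(1-N_c)\,t\,dt$ tends to $k\mathcal C/2\pi$. It follows that

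$$
r^2N_c\le\Pi_c(\infty)\int_r^\infty\mu\,t\,dt\to0,\qquad (\Pi_c^2)'=-2kr^2\Big(N_c-\frac{N_c^2}2\Big)' .
$$

Integrating the second relation gives $\int(N_c-N_c^2/2)=2\pi k\,(\mathcal C/4\pi)^2$.

Suppose that a centered vortex exists. It is radial by (b), and Eq. (10) with $e^{u_2}=0$ gives $N\le N_c$. By Lemma 5 we have $N\not\equiv0$ and

$$
2\pi kn^2=\int F<\int\Big(N-\frac{N^2}2\Big)\le2\pi k\Big(\frac{\mathcal C}{4\pi}\Big)^2 .
$$

Thus $4\pi n<\mathcal C$. ∎

Finally, part (c) follows from (i). The equation $\Pi_\infty=0$ means $\int e^uN=4\pi kn$, that is, $Q=\kappa\Phi$. The second formula in (17) then becomes (15).

## III. SOME CHIRAL VORTICES IN PARTICULAR MEDIA

Reference [13] takes $\chi=(r^2-r_0^2)/(r^2+r_0^2)$ and considers $G=\chi^{-2}$ and $G=(1-\chi^2)^{-1}$. Both media have $\int\mu=\infty$. They therefore carry vortices with arbitrary zeros for all values of $\kappa$ and $r_0$. The centered vortex is unique for every $n$ and obeys (15).

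To find the tails, put $U=-u$. Away from the zeros $\Delta U=b\le\mu U$, so $U>0$ by the strong maximum principle. For large $r$ the fields are smooth, and (5) shows that $N$ cannot have a zero minimum there. Thus $U$ and $N$ are positive near infinity and tend to zero.

With $\zeta=s/U=1+O(U)$, which is at most $1$, the pair $(U,N)$ is annihilated by the linear operator

$$
\mathcal M(V,W)=\Big(-\Delta V+\mu(\zeta V-W),\ \ -\nabla\cdot(G\nabla W)+(e^u+k\mu)W-k\mu\zeta V\Big).
$$

Define

$$
m=\tfrac12\big(\sqrt{k+4}-\sqrt k\big),\qquad \gamma=1-m^2,\qquad\text{so that}\quad(1+k)\gamma-k=m^2\gamma .
$$

For large $r$, the two components of $\mathcal M(1,\gamma)$ are at least $\mu m^2/2$ and $m^2\gamma/2$, respectively.

This gives a comparison principle for large $R$. *If $\mathcal M(V,W)\ge0$ for $r>R$, if $V,W\ge0$ at $r=R$, and if $V,W\to0$ at infinity, then $V,W\ge0$.* To see it, add the least nonnegative multiple of $(1,\gamma)$ that makes both functions nonnegative. If this multiple were positive, one function would have an interior zero minimum. The corresponding component of $\mathcal M$ would be nonpositive there, whereas it is strictly positive.

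### A. Abrikosov-Nielsen-Olesen-like chiral vortices

**Theorem 3.** For $G=\chi^{-2}$ and any vortex, both $U$ and $N$ lie between two positive multiples of $e^{-mr}/\sqrt r$ for large $r$.

*Proof.* Here $\mu=1+O(r^{-2})$ and $G'=O(r^{-3})$. For small $\sigma>0$ and large $r$, we have $\mathcal M(e^{-\sigma r},\gamma e^{-\sigma r})\ge0$. By comparison $U$ and $N$ decay exponentially, so $\zeta$ and $e^u$ equal $1+O(r^{-2})$. Let $K_\pm=e^{-mr}(r^{-1/2}\mp r^{-1})$. The formula

$$
\Delta\left(e^{-mr}r^{-p}\right)=\Big[m^2+\frac{(2p-1)m}{r}+\frac{p^2}{r^2}\Big]e^{-mr}r^{-p}
$$

shows that each component of $\mathcal M(K_\pm,\gamma K_\pm)$ is a positive multiple of $[\pm mr^{-3/2}+O(r^{-2})]K_\pm$. Comparison with a large multiple of $(K_+,\gamma K_+)$ and a small multiple of $(K_-,\gamma K_-)$ proves the claim. ∎

In physical units the decay rate is $\sqrt2\,evm=\frac12\big(\sqrt{8e^2v^2+\kappa^2}-|\kappa|\big)$. This is the mass found in Ref. [13], now established for all multivortices. For the centered vortex, the relations $b=\mu w$ and $rN'=-\mu\Pi$ also show that the magnetic and electric fields vanish at least quadratically at $r=r_0$, in agreement with the numerical profiles of that paper.

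### B. Delocalized chiral vortices

For $G=(1-\chi^2)^{-1}$, with $r_0$ in physical units, define

$$
\lambda=2\sqrt2\,evr_0,\qquad \Lambda=1+\sqrt{1+\lambda^2},\qquad\text{so that}\quad\lambda<\Lambda<\lambda+2 .
$$

In our units $\mu=\lambda^2r^2/(r^2+\lambda^2/4)^2$.

**Theorem 4.** For any vortex in this medium there are constants $\alpha,\beta>0$ such that, uniformly in the angle,

$$
1-\frac{|\phi|^2}{v^2}\sim\alpha\,r^{-\lambda},\qquad \frac{B}{ev^2}\sim\alpha\lambda^2r^{-\lambda-2},\qquad \frac{\kappa A_0}{ev^2}\sim\beta\,r^{-\Lambda}. \tag{20}
$$

*Proof.* We have $r^2\mu=\lambda^2+O(r^{-2})$ and $rG'/G=2+O(r^{-2})$. Hence

$$
\Delta r^{-\sigma}=\sigma^2r^{-\sigma-2},\qquad \nabla\cdot(G\nabla r^{-\sigma})=\Big[\frac{\sigma(\sigma-2)}{\lambda^2}+O(r^{-2})\Big]r^{-\sigma}. \tag{21}
$$

For small $\sigma>0$ and large $r$, this gives $\mathcal M(r^{-\sigma},\gamma r^{-\sigma})\ge0$. By comparison, $U,N=O(r^{-\sigma})$.

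In the variables $t=\ln r$ and $\theta$, the equations become

$$
\begin{aligned}
(\partial_t^2+\partial_\theta^2-\lambda^2)U&=-\lambda^2N+O\big(r^{-2}(U+N)+U^2\big),\\
(\partial_t^2+\partial_\theta^2+2\partial_t-\lambda^2)N&=O\big(r^{-2}(U+N+|\partial_tN|)+UN\big).
\end{aligned}\tag{22}
$$

By interior estimates, a common power bound for $U$ and $N$ also holds for $\partial_tN$. The decaying radial solutions of the two operators on the left are $r^{-\omega}$, with $\omega=\lambda$ and $\omega=\Lambda$, respectively.

We use two standard facts about a solution $W\to0$ of either equation whose right side is $O(r^{-\tau})$. First, $W=O(r^{-\tau'})$ for every $\tau'<\min(\tau,\omega)$, by comparison with $r^{-\tau'}$. Second, if $\tau>\omega$, then $r^\omega W$ converges uniformly to a constant. Indeed, the circular mean solves an ordinary differential equation with constant coefficients. On the other Fourier modes $\lambda^2$ is replaced by at least $\lambda^2+1$, so their sum decays faster than $r^{-\omega}$ in $L^2(d\theta)$, and then pointwise by interior estimates.

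Suppose that $U,N=O(r^{-\sigma})$ with $\sigma<\lambda$. The second equation in (22) gives $N=O(r^{-\sigma'})$ for every $\sigma'<\min(2\sigma,\sigma+2,\Lambda)$. The right side of the first equation is then $O(r^{-\sigma'})$, which improves the bound on $U$. After finitely many steps we can take $\sigma'>\lambda$, and so $r^\lambda U\to\alpha$.

Next, if $N=O(r^{-\sigma})$ with $\sigma\ge\lambda$, the right side of the second equation is $O(r^{-\lambda-2}+r^{-\lambda-\sigma})$. After finitely many further steps both exponents exceed $\Lambda$, and so $r^\Lambda N\to\beta$.

It remains to show that $\alpha$ and $\beta$ are positive. Since $\mu\le\lambda^2/r^2$, we have $-\Delta U+\lambda^2r^{-2}U\ge0$. Comparison with the exact solution $r^{-\lambda}$ gives $\alpha>0$. Similarly, $-\nabla\cdot(G\nabla N)+(1+k\mu)N\ge0$. By (21), this operator sends $r^{-\Lambda}+r^{-\Lambda-1}$ to

$$
-\Big[\frac{\Lambda^2-1}{\lambda^2}-1+O(r^{-1})\Big]r^{-\Lambda-1}.
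$$

This is negative for large $r$, because $\Lambda^2-1>\Lambda(\Lambda-2)=\lambda^2$. Comparison gives $\beta>0$. The formula for $B$ follows from $b=\mu(s-N)$ and $\Lambda>\lambda$. ∎

References [12, 13] assign the exponent $\Lambda$ to the Higgs and gauge profiles as well as to $A_0$, and give $\kappa A_0<0$ in the tail. Their expression is the mode $(U,N)\propto(1,-2\Lambda/\lambda^2)\,r^{-\Lambda}$ of the linearized equations. It cannot be the leading behavior of a vortex, since $U$ and $N$ are both positive. The slower mode $r^{-\lambda}$ is always present in $U$.

For $e=v=1$, the Higgs exponent is therefore $2\sqrt2$ rather than $4$ when $r_0=1$, and $4\sqrt2$ rather than $1+\sqrt{33}$ when $r_0=2$.

### C. Chiral media of finite capacity

For the family $G=(1-\chi^2)^{-p}$, $p>0$, the function $\mu$ decays as $r^{-2p}$. By Theorem 1, all winding numbers occur for $p\le1$, and only finitely many for $p>1$. The delocalized medium of Ref. [13] is exactly the borderline case.

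When $\int\mu<\infty$, Eqs. (18) and (19), which do not use rotational symmetry, show that $\mathcal C\to\int\mu$ as $k\to0$. The condition $4\pi n<\mathcal C$ is thus a Chern-Simons extension of the Bradlow bound.

The capacity is explicit for a disc with $G=1$ surrounded by a perfect conductor. If the disc has radius $R$ in our units, then $N_c=1-I_0(\sqrt k\,r)/I_0(\sqrt k\,R)$ inside it, where $I_j$ denotes the modified Bessel function. Equation (19) gives

$$
\mathcal C=\frac{2\pi R}{\sqrt k}\,\frac{I_1(\sqrt k\,R)}{I_0(\sqrt k\,R)} .
$$

In terms of the physical radius $L$, every configuration of $n$ zeros is therefore realized if and only if

$$
n<\frac{e^2v^2L}{|\kappa|}\,\frac{I_1(|\kappa|L)}{I_0(|\kappa|L)} . \tag{23}
$$

For $|\kappa|L\ll1$ this becomes the area law $n<e^2v^2L^2/2$. For $|\kappa|L\gg1$ it becomes the perimeter law $n<e^2v^2L/|\kappa|$, consistent with the wall picture of large Chern-Simons vortices [20].

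## IV. SUMMARY AND PERSPECTIVES

We have proved that a chiral medium carries BPS vortices with any $n$ prescribed zeros whenever $4\pi n<\mathcal C$, and that it carries every winding number exactly when $\int1/G$ diverges. No continuity or upper bound on $G$ is needed. In rotationally symmetric media the inequality is the exact existence threshold for the centered vortex, and that vortex is unique for every Chern-Simons coupling.

For the two media of Ref. [13], these results replace numerical evidence at $n=1$ by theorems for all winding numbers. The exponential tail in the first medium is confirmed. In the second, the Higgs field and the electric potential decay with different exponents, $\lambda$ and $\Lambda$.

Two questions are not settled here. We make no uniqueness claim for separated zeros, or for media without rotational symmetry. Also, in the range $\mathcal C\le4\pi n<\int\mu$, we have excluded only centered vortices in symmetric media. It would be interesting to know which other configurations survive in that range, and whether the capacity method extends to the gauged $CP(2)$ model of Ref. [12].
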